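\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}
\title{Rational polygons and long reducible slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman and Purcell proved that a hyperbolic 3--manifold can have a reducible Dehn filling in which every slope has length nearly $10/\sqrt{3}$. We give a short proof of their theorem. We build a planar surface from rings of triangles whose shapes vary in arithmetic progression. We then place it in a 3--manifold, without deforming it, by cutting and regluing a congruence cover of the Picard orbifold. No circle packing theorem or deformation theory is needed.
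\end{abstract}

\maketitle

\section{Introduction}

The 6--Theorem of Agol \cite{agol:bounds} and Lackenby \cite{lackenby}, combined with geometrization, shows that filling a hyperbolic 3--manifold along slopes longer than six gives a hyperbolic manifold. Agol found a toroidal filling of length exactly six. For reducible fillings, the longest slopes we know of come from the following result of Hoffman and Purcell \cite[Theorem~1.1]{HP}. The purpose of this paper is to give it a simpler proof.

\begin{theorem}\label{thm:main}
Given $\epsilon>0$, there is a finite volume hyperbolic 3--manifold $M$, with slopes $s_1,\dots,s_n$ on distinct cusps, such that $M(s_1,\dots,s_n)$ is reducible and every $s_j$ is longer than $10/\sqrt{3}-\epsilon$. All the lengths are measured on one embedded cusp neighborhood.
\end{theorem}

As in \cite{HP}, there are two steps: find a planar surface whose cusps are all long, and embed it in a 3--manifold. We simplify both.

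For the embedding, Hoffman and Purcell use the work of Brooks \cite{brooks} to deform the surface quasiconformally until it admits a circle packing, and they control the horoballs during the deformation. We observe that the surface can be cut open along edges where its horoballs touch, giving a single polygon with rational coordinates (Definition~\ref{def:rational}). For such a surface, a congruence argument replaces the deformation.

\begin{named}{Theorem~\ref{thm:embed}}
Let $F$ be a hyperbolic surface glued from a rational polygon, with cusp lengths $\ell_1,\dots,\ell_n$. Then $F$ embeds as a totally geodesic surface in a finite volume hyperbolic 3--manifold, with its cusps in distinct cusps. On an embedded neighborhood of those cusps, its boundary slopes have lengths exactly $\ell_1,\dots,\ell_n$.
\end{named}

For the surface, Hoffman and Purcell choose the shapes of their triangles by iterating a M\"obius transformation. They close up the pattern with extra regions, and check six types of vertex. We let the shape parameter fall to $1$ in equal steps. Then no extra regions are needed, and the estimate reduces to the inequality $2c+4/c\geq 10/\sqrt{3}$ for $1\leq c\leq 2/\sqrt{3}$.

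Beyond standard hyperbolic geometry, we use two classical facts: the Picard group $\PSL(2,\ZZ[i])$ is discrete with finite covolume \cite[Chapter~7]{EGM}, and its principal congruence subgroups of level $N\geq 3$ are torsion free (Minkowski's lemma). We do not reprove the density theorem of \cite[Section~2]{HP}, which Theorem~\ref{thm:main} does not require. Nor do we address the conjecture, made there, that $10/\sqrt{3}$ is optimal.

\subsection{Sources of the ideas}
From \cite{HP} we take the subdivided icosahedron, the layers of isosceles triangles with limiting parameter $2/\sqrt{3}$, the use of planes attached to the sides and vertices of a fundamental polygon, and the argument for reducibility. Lemma~\ref{lem:congruence} is a version, with horoballs included, of a lemma of Margulis and Vinberg \cite{MV}; see \cite[Lemma~3.1]{BT}. Cutting and regluing arithmetic manifolds goes back to Gromov and Piatetski-Shapiro \cite{GPS}, and our construction is closest to the inbreeding of Agol \cite{agol:systoles} and Belolipetsky and Thomson \cite{BT}. Charney and Davis \cite{CD} cut congruence covers along orthogonal hyperplanes. Gluing along thrice-punctured spheres is due to Adams \cite{adams}, and two-colored faces with rectangular cusps are familiar from augmented links \cite{FP}. The edge labels in Section~\ref{sec:packing} are Penner's lambda lengths \cite{penner}.

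\section{Reducible fillings from rational polygons}

All manifolds are orientable. Horoballs are open, so an embedded cusp neighborhood may have tangencies on its boundary. We use the upper half-space model of $\HH^3$, with coordinates $z=x+iy$ and $t>0$, and we regard $\HH^2$ as the vertical plane $y=0$.

\begin{define}\label{def:rational}
A \emph{rational polygon} is an ideal polygon $P\subset\HH^2$ with vertices $p_1,\dots,p_k\in\QQ$, indexed cyclically, together with a horodisk of rational diameter $d_j$ at each $p_j$. The horodisks must be pairwise disjoint, and consecutive ones must be tangent.

A surface $F$ is \emph{glued from $P$} if it is obtained by pairing the sides of $P$ by elements of $\PSL(2,\RR)$ that match the horodisks. The horodisks then give a cusp neighborhood in $F$. The lengths of its boundary curves are the \emph{cusp lengths} of $F$.
\end{define}

\begin{theorem}\label{thm:embed}
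Let $F$ be a hyperbolic surface glued from a rational polygon, with cusp lengths $\ell_1,\dots,\ell_n$. Then $F$ embeds as a totally geodesic surface in a finite volume hyperbolic 3--manifold, with its cusps in distinct cusps. On an embedded neighborhood of those cusps, its boundary slopes have lengths exactly $\ell_1,\dots,\ell_n$.
\end{theorem}

We will erect an ideal triangle on each side of the polygon $P$, and find a finite volume manifold that has $P$ and these triangles among its faces. We then glue the triangles as the sides of $P$ are glued, and remove the other faces by doubling.

\subsection{Planes and horoballs}
Let $B_j$ be the horoball of diameter $d_j$ at $p_j$. Let $D_j\subset\CC$ be the open disk of diameter $d_j$ tangent to $\RR$ at $p_j$ from above. The $D_j$ are copies of the horodisks, so they are disjoint. Define planes of two colors:
\begin{itemize}
\item the \emph{white} planes are $W_0=\HH^2$ and the hemispheres $W_j$ over the circles $\partial D_j$;
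\item the \emph{black} planes are the hemispheres $V_j$ orthogonal to $W_0$ along the sides $p_jp_{j+1}$ of $P$.
\end{itemize}
These definitions commute with the action of $\PSL(2,\RR)$. So for any $j$ we may move $p_j$ to $\infty$ and arrange that
\begin{equation}\label{eq:normal}
\begin{gathered}
B_j=\{t>1\},\qquad W_0=\{y=0\},\qquad W_j=\{y=1\},\\
V_{j-1}\cup V_j=\{x=0\}\cup\{x=h_j\}.
\end{gathered}
\end{equation}
Here $h_j$ is the length of the horocyclic arc across the corner of $P$ at $p_j$.

\begin{lemma}\label{lem:config}
Two of these planes that meet have different colors and are orthogonal. The only ones that meet $B_j$ are the four passing through $p_j$. The horoballs $B_j$ are pairwise disjoint.
\end{lemma}

\begin{proof}
White planes are disjoint because the $D_j$ and the lower half-plane are disjoint disks. Black planes are disjoint because the sides of $P$ do not cross. By \eqref{eq:normal}, applied at $p_j$ and at $p_{j+1}$, the plane $V_j$ is orthogonal to $W_0$, $W_j$ and $W_{j+1}$. It misses every other $W_l$, since the upper half of its boundary circle lies in $\overline{D}_j\cup\overline{D}_{j+1}$ and so misses $D_l$.

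In position \eqref{eq:normal}, every other horodisk has diameter $d_l\leq 1$. So the remaining planes are hemispheres of diameter $d_l\leq 1$ or $\sqrt{d_ld_{l+1}}\leq 1$. They miss $B_j$, as do the other horoballs.
\end{proof}

The planes $W_0$, $W_j$, $W_{j+1}$ are mutually tangent at infinity and orthogonal to $V_j$. They therefore cut out an ideal triangle $T_j\subset V_j$, which shares the side $p_jp_{j+1}$ with $P$.

\subsection{A congruence subgroup}
Recall the description of planes and horoballs by vectors in Minkowski space. We take this space to be the Hermitian $2\times2$ matrices, with $\langle a,a\rangle=-\det a$, and with $\gamma\in\PSL(2,\CC)$ acting by $\gamma\cdot a=\gamma a\gamma^*$. The hemisphere with center $z$ and radius $r$, the plane $W_0$, and the horoball of diameter $d$ at $z$ have vectors
\[
\pm\frac1r\begin{pmatrix}|z|^2-r^2&z\\ \bar z&1\end{pmatrix},\qquad
\pm\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad
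\frac2d\begin{pmatrix}|z|^2&z\\ \bar z&1\end{pmatrix}.
\]
The correspondence is equivariant, and for objects with vectors $a$ and $b$ we have the following standard criteria.
\begin{itemize}
\item Two planes cross if and only if $|\langle a,b\rangle|<1$. They are orthogonal if and only if $\langle a,b\rangle=0$.
\item A plane meets a horoball if and only if $|\langle a,b\rangle|<1$. It passes through the center if and only if $\langle a,b\rangle=0$.
\item Two horoballs meet if and only if $|\langle a,b\rangle|<2$. They have the same center if and only if $\langle a,b\rangle=0$.
\end{itemize}

\begin{lemma}\label{lem:congruence}
There is a torsion free subgroup $\Gamma$ of finite index in $\PSL(2,\ZZ[i])$ such that the following hold for all $\gamma\in\Gamma$ and all planes $A,A'$ among $W_0,\dots,W_k,V_1,\dots,V_k$.
\begin{enumerate}
\item If $\gamma A$ crosses $A'$, then it does so orthogonally, and $A$ and $A'$ have different colors.
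\item If $\gamma A$ meets $B_j$, then both $\gamma A$ and $A$ pass through $p_j$.
\item If $\gamma B_l$ meets $B_j$, then $l=j$ and $\gamma$ fixes $p_j$.
\end{enumerate}
Moreover, the $\Gamma$--translates of the planes form a locally finite family.
\end{lemma}

\begin{proof}
Since $P$ is rational, the vectors of our finitely many planes and horoballs have entries in $\frac1e\ZZ[i]$ for some integer $e$. Let $\Gamma$ be the principal congruence subgroup of level $N\geq3$. For two of these vectors $a,b$ and $\gamma\in\Gamma$, the entries of $\gamma\cdot a-a$ lie in $\frac Ne\ZZ[i]$, so
\[
\langle\gamma\cdot a,b\rangle-\langle a,b\rangle\in\frac{N}{2e^2}\,\ZZ.
\]
Choose $N$ with $N/(2e^2)>2+\max_{a,b}|\langle a,b\rangle|$. Then
\[
|\langle\gamma\cdot a,b\rangle|<2\quad\text{implies}\quad\langle\gamma\cdot a,b\rangle=\langle a,b\rangle.
\]
This applies under the hypothesis of each of (1)--(3). By the criteria above, the same hypothesis then holds with $\gamma$ removed. Lemma~\ref{lem:config} gives the assertions about $A$, $A'$ and $l$, and shows that $\langle a,b\rangle=0$. Hence $\langle\gamma\cdot a,b\rangle=0$, which gives the assertions about $\gamma$.

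Finally, the planes meeting a given compact set have bounded vectors, and the vectors of the translates lie in a lattice. So only finitely many translates meet that set.
\end{proof}

Give each translate the color of the original plane. This is well defined: a translate of $V_j$ crosses a translate of $W_0$, so by (1) it is not also the translate of a white plane. Thus planes of one color are disjoint, and planes of different colors are disjoint or orthogonal.

\subsection{Cutting and regluing}
In position \eqref{eq:normal}, define the \emph{chimney} at $p_j$ to be
\[
C_j=[0,h_j]\times[0,1]\times(1,\infty).
\]
Its four sides lie in $P$, $T_{j-1}$, $T_j$ and $W_j$.

\begin{lemma}\label{lem:block}
There is a complete hyperbolic 3--manifold $Y$ of finite volume, bounded by totally geodesic white and black faces, with the following properties. Faces meet only at right angles, white to black. The polygon $P$ is a white face, $T_1,\dots,T_k$ are distinct black faces, and the chimneys are disjointly embedded in $Y$.
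\end{lemma}

\begin{proof}
Call a translate \emph{new} if it is not one of the original planes. We claim that no new plane meets $P\cup T_1\cup\dots\cup T_k$. Each side of each of these polygons lies in an original plane of each color, so a new plane misses all the sides. If it met one of the polygons, it would therefore do so in a diagonal. A triangle has no diagonals. A plane crossing $P$ in a diagonal would be a translate of some $V_l$, and by Lemma~\ref{lem:congruence}(2), $V_l$ itself would pass through two nonadjacent vertices of $P$. This is false, and the claim follows.

Hence $P,T_1,\dots,T_k$ are faces of a single closed region $X$ of $\HH^3$ cut out by the translates. In position \eqref{eq:normal}, a new plane meeting $C_j$ would be vertical by (2), so it would meet one of the three sides of $C_j$ lying in $P$, $T_{j-1}$ and $T_j$. Thus there is no such plane, and $X\cap B_j=C_j$.

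Let $Y$ be the quotient of $X$ by its stabilizer in $\Gamma$. It is complete, and it has finite volume because its interior embeds in $\HH^3/\Gamma$. It remains to see that the polygons and chimneys embed as stated. Let $\gamma\in\Gamma$ stabilize $X$.
\begin{itemize}
\item If $\gamma P$ meets $P$, then $\gamma P=P$, since distinct faces of one color are disjoint.
\item If $\gamma T_l$ meets $T_j$, then likewise $\gamma T_l=T_j$. By (2), $V_l$ passes through $p_j$ and $p_{j+1}$, so $l=j$.
\item If $\gamma C_l$ meets $C_j$, then $l=j$ and $\gamma$ fixes $p_j$, by (3). So $\gamma$ preserves the rectangle $[0,h_j]\times[0,1]\subset\CC$, which is the vertical projection of $X$.
\end{itemize}
In each case $\gamma$ permutes a finite set of at least three points at infinity. So it has finite order, and is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $Z$ be the double of $Y$ along its white faces. This is a complete finite volume manifold with totally geodesic boundary. Each $T_j$ doubles to a boundary component $S_j$, a thrice-punctured sphere.

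Suppose $g\in\PSL(2,\RR)$ pairs side $j$ of $P$ with side $l$. The triangle on a side is determined by the two horodisks at its ends, so $g$ takes $T_j$ to $T_l$. Glue $S_j$ to $S_l$ by the double of this map, and do this for every pair of sides. The result is orientable, since $g$ preserves the orientation of $\HH^3$ and takes the side of $V_j$ containing $P$ to the side of $V_l$ not containing $P$.

The result is also complete. Indeed, a cusp of $Z$ that meets $\partial Z$ has as cross section a flat annulus, whose two boundary circles have equal length. For small $\delta$, the cross sections of circumference $\delta$ are therefore matched with each other by the gluing isometries. So the glued manifold is again the union of a compact set and finitely many standard cusps. Let $M$ be its double along the remaining boundary, if there is any.

In $M$, the sides of $P$ have been paired to form an embedded, totally geodesic copy of $F$. In $Z$, the chimney $C_j$ doubles to $[0,h_j]\times(\RR/2\ZZ)\times(1,\infty)$. The gluings match the horoballs, so they join these pieces end to end, just as the corners of $P$ are joined around the cusps of $F$. A cusp of $F$ of length $\ell$ thus lies in a cusp neighborhood
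\[
(\RR/\ell\ZZ)\times(\RR/2\ZZ)\times(1,\infty)
\]
of $M$, as the subset $y=0$. Its slope has length $\ell$ on the boundary $t=1$. These neighborhoods are embedded and pairwise disjoint, because the chimneys are.
\end{proof}

\begin{theorem}\label{thm:reducible}
If the surface $F$ in Theorem~\ref{thm:embed} is planar, then filling $M$ along the boundary slopes of $F$ gives a reducible manifold.
\end{theorem}

\begin{proof}
The cusps of $F$ lie in distinct cusps of $M$, so one meridian disk from each filling solid torus caps $F$ off to an embedded sphere. This sphere crosses the core of each solid torus exactly once. It is therefore nonseparating, and bounds no ball.
\end{proof}

\section{Planar surfaces with long cusps}\label{sec:packing}

It remains to supply a surface to which these theorems apply.

\begin{prop}\label{prop:planar}
Given $\epsilon>0$, there is a planar surface, glued from a rational polygon, whose cusp lengths all exceed $10/\sqrt{3}-\epsilon$.
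\end{prop}

\subsection{The triangles}
For rational $c$ with $1\leq c<2$, let $\Delta(c)$ be the ideal triangle with vertices $0$, $c$, $\infty$. Equip it with the horodisk $t>1$ and the horodisks of diameter $1$ at $0$ and $c$. Call $\infty$ the \emph{apex} and the opposite side the \emph{base}. Label the base $c$ and the other two sides $1$.

Along a side labeled $\lambda$, the horodisks are at distance $2\log\lambda$. The corner at the apex has horocyclic length $c$. The other two corners have length $1/c$, as one sees by applying $z\mapsto-1/z$. The three horodisks are disjoint, and each misses the opposite side.

\subsection{The surface}
Fix an integer $q\geq5/\epsilon$, and let
\[
c_1>c_2>\dots>c_m=1
\]
be the multiples of $1/q$ in the interval $[1,2/\sqrt{3}]$.

Subdivide each face of an icosahedron into $(3m)^2$ small triangles by a grid of lines parallel to its sides. The twelve original vertices have degree five, and all others have degree six. For $1\leq j\leq m$, the vertices at distance $j$ from an original vertex $v$ lie on a pentagon of grid lines, which we call the $j$-th \emph{ring} about $v$. The twelve disks bounded by the $m$-th rings are disjoint. Each small triangle in one of these disks has exactly one edge on a ring.

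Label the edges on each $j$-th ring $c_j$, and label all other edges $1$. Every small triangle now has the labels of some $\Delta(c_j)$; outside the twelve disks it has those of $\Delta(1)$. Remove the vertices, give each triangle the geometry of its model, and glue so that the horodisks match. This is possible because glued sides have equal labels. The horocyclic arcs close up around each puncture, so we obtain a complete planar hyperbolic surface $F$ with an embedded cusp neighborhood.

\begin{lemma}\label{lem:lengths}
Every cusp of $F$ has length greater than $10/\sqrt{3}-\epsilon$.
\end{lemma}

\begin{proof}
An original vertex is the apex of five copies of $\Delta(c_1)$. Its length is $5c_1>10/\sqrt{3}-5/q$.

Next consider a vertex on a $j$-th ring, with $j<m$. Each of the two ring edges at this vertex is the base of two triangles, and these four triangles contribute $1/c_j$ each. The other two triangles have their apex at the vertex and their base on ring $j-1$ or $j+1$, so they contribute at least $c_{j+1}=c_j-1/q$ each. The function $2c+4/c$ decreases on $[1,2/\sqrt{3}]$, so the length is at least
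\[
2c_j+\frac{4}{c_j}-\frac2q\;\geq\;\frac{4}{\sqrt3}+2\sqrt3-\frac2q\;=\;\frac{10}{\sqrt3}-\frac2q.
\]

At any other vertex, all six edges are labeled $1$. So each of the six corners has length at least $1$, and the total is at least $6>10/\sqrt{3}$.
\end{proof}

\begin{lemma}\label{lem:rational}
The surface $F$ is glued from a rational polygon.
\end{lemma}

\begin{proof}
In each small triangle, two edges labeled $1$ join all three vertices. So the edges labeled $1$ form a connected graph containing every vertex. Cut $F$ along a spanning tree of this graph. Since the complement of a tree in the sphere is a disk, the result lifts to an ideal polygon $P\subset\HH^2$. The horodisks at its vertices are disjoint, being distinct lifts of the embedded cusp neighborhood. Consecutive ones are tangent, because the sides of $P$ are labeled $1$.

Call a horodisk rational if its center is in $\QQ\cup\{\infty\}$ and its diameter or height is rational. The group $\PGL^+(2,\QQ)$ preserves such horodisks. Given one of them and another point of $\QQ\cup\{\infty\}$, some element of this group takes the horodisk to $t>1$ and the point to $0$. An orientation preserving isometry is determined by its effect on one horodisk and one other ideal point. Hence all gluing maps between the models $\Delta(c_j)$ lie in $\PGL^+(2,\QQ)$. Developing $P$ from one model triangle, we find that all its horodisks are rational. A final element of $\PGL^+(2,\QQ)$ moves its vertices away from $\infty$.
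\end{proof}

Lemmas~\ref{lem:lengths} and~\ref{lem:rational} prove Proposition~\ref{prop:planar}.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take $F$ from Proposition~\ref{prop:planar}, embed it in a manifold $M$ by Theorem~\ref{thm:embed}, and let $s_1,\dots,s_n$ be its boundary slopes. Their lengths are the cusp lengths of $F$, so they exceed $10/\sqrt{3}-\epsilon$. By Theorem~\ref{thm:reducible}, $M(s_1,\dots,s_n)$ is reducible.
\end{proof}

\begin{remark}
The inequalities are strict, so the cusp neighborhoods can be shrunk slightly to have disjoint closures. One can also fill every cusp of $M$. Choose small neighborhoods of the remaining cusps, and a slope longer than six on each. The sphere is still nonseparating after these fillings, so the resulting closed manifold is reducible.
\end{remark}

\end{document}
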